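\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}

\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{{\rm vol}}
\newcommand{\cov}{{\rm cov}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title{Random graphs have the fewest modular partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
McDiarmid and Skerman asked whether random regular graphs are the least modular regular graphs. We prove counting versions of this statement, which hold for all graphs, with no assumption on girth or expansion.

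Among all graphs with a given degree sequence and maximum degree at most $d$, the random graph has the fewest bipartitions with modularity score at least $q$, up to a factor $e^{o(n)}$, for every $d\ge3$ and every $q<1/(2\sqrt{d-1})$. We find this minimum number explicitly, and show that the formula fails for random regular graphs above this value of $q$, which is the Kesten--Stigum threshold. There is a similar result for $k$ parts. As $d\to\infty$, random regular graphs remain extremal for bipartitions at all scores up to their maximum, and the exponent is given by the Parisi formula.

We also show that, up to the Kesten--Stigum threshold, random regular graphs minimise the free energy of the ferromagnetic Ising model at each fixed magnetisation.
\end{abstract}

\section{Introduction}\label{sec.intro}

After giving the definitions, we state our results on counting modular partitions, and then the results on two-state spin systems which lie behind them. The section ends with an account of earlier work and a plan of the proofs.

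\subsection{Definitions}

Let $G=(V,E)$ be a graph with $n$ vertices and $m\ge1$ edges. For $A\subseteq V$, write $e(A)$ for the number of edges inside $A$ and $\vol(A)$ for the sum of the degrees in $A$. A \emph{$k$-colouring} is any map $\sigma:V\to[k]$. If its colour classes are $A_1,\dots,A_k$, then its \emph{modularity score} \cite{NG} is
\[ q_\sigma(G)=\frac1m\sum_a e(A_a)-\frac1{4m^2}\sum_a\vol(A_a)^2 . \]
The second term is the \emph{degree tax}. The \emph{modularity} $q^*(G)$ is the largest score of any colouring. Let $N_k(G,q)$ be the number of $k$-colourings with score at least $q$. Thus $k^{-n}N_k(G,q)$ is the probability that a random $k$-colouring scores at least $q$.

Community structure in a network is usually judged against a random graph with the same degrees. It is natural to ask whether that random graph really has the least structure possible. For cubic graphs and the parameter $q^*$, this question is posed in the concluding remarks of McDiarmid and Skerman~\cite{MS}. Here we study it for the numbers $N_k(G,q)$.

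Let $G_{\mathbf d}$ be a uniformly random graph with degree sequence $\mathbf d$, and let $G_{n,d}$ be a uniformly random $d$-regular graph on $n$ vertices, with $dn$ even. We write \emph{whp} for `with probability tending to $1$ as $n\to\infty$'. Logarithms are natural, $H$ denotes entropy, and $D(\cdot\|\cdot)$ denotes relative entropy.

\subsection{Results on the number of modular partitions}

For $0<q<1-1/k$, put $p=q+1/k$ and
\[ I_k(q)=p\log(kp)+(1-p)\log\frac{1-p}{1-1/k} . \]
If edges were monochromatic independently with probability $1/k$, then a proportion $p$ of them would be monochromatic with probability about $e^{-mI_k(q)}$. Put also
\[ q_{d,k}=\Big(1-\frac1k\Big)\frac{2}{2+k(\sqrt{d-1}-1)},\qquad\text{so that}\qquad q_{d,2}=\frac1{2\sqrt{d-1}} . \]
For example $q_{3,2}\approx0.354$ and $q_{3,3}\approx0.411$. Our first theorem solves the extremal problem below $q_{d,k}$.

\begin{thm}\label{thm.main}
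Fix $d\ge3$, $2\le k\le2\sqrt d$ and $0<q<q_{d,k}$. Let $\mathbf d=\mathbf d(n)$ be the degree sequence of a graph with $n$ vertices, $m$ edges and all degrees between $1$ and $d$.
\begin{enumerate}
\item[(a)] Every graph $G$ with degree sequence $\mathbf d$ satisfies $N_k(G,q)\ge k^ne^{-mI_k(q)-o(n)}$, where the $o(n)$ term depends only on $d$, $k$ and $q$.
\item[(b)] Whp $N_k(G_{\mathbf d},q)=k^ne^{-mI_k(q)+o(n)}$.
\end{enumerate}
\end{thm}

The condition $k\le2\sqrt d$ is needed only for part (b). Since $d$ is just an upper bound on the degrees, every $k$ is covered for some range of $q$. For fixed $k$ the threshold $q_{d,k}$ has order $d^{-1/2}$, which is the order of $q^*(G_{n,d})$ itself. For two colours the threshold is best possible.

\begin{prop}\label{prop.sharp}
If $d\ge3$ and $q_{d,2}<q<\frac12$, then there is $\delta>0$ such that whp $N_2(G_{n,d},q)\le2^ne^{-mI_2(q)-\delta n}$.
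\end{prop}

So above $q_{d,2}$ a different formula is needed. We find it for large $d$. Let
\[ F(\beta)=\lim_{n\to\infty}\frac1n\,\E\log\sum_{\sigma\in\{\pm1\}^n}\exp\Big(\frac\beta{\sqrt n}\sum_{i<j}g_{ij}\sigma_i\sigma_j\Big) \]
be the free energy of the Sherrington--Kirkpatrick model, where the $g_{ij}$ are independent standard normals. It is given by the Parisi formula \cite{Tal}. Let $P_*=\lim_{\beta\to\infty}F(\beta)/\beta\approx0.7632$, and let
\[ \Sigma(c)=\inf_{\beta\ge0}\big(F(\beta)-\beta c\big). \]

\begin{thm}\label{thm.large}
Let $0<c<P_*$ and $\eps>0$. For each sufficiently large fixed $d$, the following hold.
\begin{enumerate}
\item[(a)] If $n$ is sufficiently large, every $d$-regular graph $G$ on $n$ vertices has $N_2(G,c/\sqrt d)\ge e^{(\Sigma(c)-\eps)n}$.
\item[(b)] Whp $N_2(G_{n,d},c/\sqrt d)\le e^{(\Sigma(c)+\eps)n}$.
\end{enumerate}
\end{thm}

This covers the whole range of scores, since for $c>P_*$ the proof of part (b) shows that whp $N_2(G_{n,d},c/\sqrt d)=0$. For $c\le\frac12$ we have $\Sigma(c)=\log2-c^2$, in agreement with Theorem~\ref{thm.main}.

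\subsection{Results on two-state spin systems}

A \emph{pair law} is a symmetric probability distribution $\mu$ on ordered pairs of colours. We write $\rho$ for its marginal, and $I(\mu)=D(\mu\|\rho\otimes\rho)$. For a pair law on the colours $\pm1$ with positive entries, define its \emph{coupling} $\beta$ by $e^{4\beta}=\mu_{++}\mu_{--}/\mu_{+-}^2$. Call $\mu$ \emph{$d$-admissible} if $0\le\tanh\beta<1/\sqrt{d-1}$.

For a random $\tau\in\{\pm1\}^V$ write $\tau_A=\prod_{v\in A}\tau_v$. Say that $\tau$ is \emph{$(r,\eta)$-mixing} if $|\cov(\tau_A,\tau_{A'})|\le4\eta$ whenever $A$ and $A'$ are sets of at most two vertices at distance more than $2r$.

The next theorem says that every graph carries a random colouring at least as good as the Markov chain with pair law $\mu$ on a tree. It has no error terms.

\begin{thm}\label{thm.core}
Let $d\ge3$ and let $\mu$ be $d$-admissible. There is a sequence $\eta_r\to0$ such that every graph with $n$ vertices, $m$ edges and maximum degree at most $d$ has a random colouring $\tau\in\{\pm1\}^V$ with the following properties.
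\begin{enumerate}
\item[(a)] Each $\tau_v$ has law $\rho$, and $\pr(\tau_u=\tau_v=a)\ge\mu_{aa}$ for each edge $uv$ and $a=\pm1$.
\item[(b)] $H(\tau)\ge nH(\rho)-mI(\mu)$.
\item[(c)] $\tau$ is $(r,\eta_r)$-mixing for every $r$.
\end{enumerate}
\end{thm}

The main point is (c). It forces a typical sample to have the right proportion of each colour, and this is what controls the degree tax.

For $0<\alpha<1$, let $Z_G(\beta,\alpha)$ be the sum of $\exp(\beta\sum_{uv\in E}\sigma_u\sigma_v)$ over all $\sigma\in\{\pm1\}^V$ with $\lfloor\alpha n\rfloor$ plus signs. Let
\[ \varphi_d(\beta,\alpha)=\max_{\mu:\ \rho_+=\alpha}\Big\{H(\rho)-\tfrac d2I(\mu)+\tfrac d2\beta(1-4\mu_{+-})\Big\}. \]

\begin{cor}\label{cor.ising}
Let $d\ge3$, $0<\alpha<1$ and $0\le\tanh\beta\le1/\sqrt{d-1}$. Every $d$-regular graph $G$ on $n$ vertices has $\frac1n\log Z_G(\beta,\alpha)\ge\varphi_d(\beta,\alpha)-o(1)$, and whp equality holds for $G_{n,d}$.
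\end{cor}

\subsection{Previous work}

\emph{Modularity and bisections.}
McDiarmid and Skerman \cite{MS} proved that an Erd\H os--R\'enyi graph with average degree $c>1$ whp has modularity of order $c^{-1/2}$. One of their lower bounds uses contiguity with a planted model to find a bisection with score about $1/(2\sqrt c)$. Theorem~\ref{thm.main} finds the corresponding bipartitions in every regular graph, and finds at least as many as in the random one. Ehrhardt and Wolfe \cite{EW} studied normal limits for modularity scores.

Alon \cite{Alon} showed that every large $d$-regular graph has a bisection with score $\Omega(d^{-1/2})$; for small degrees see \cite{MP,Gas}. Dembo, Montanari and Sen \cite{DMS} showed that the best bisection of $G_{n,d}$ has score $(P_*+o(1))/\sqrt d$. Following Lyons \cite{Lyons}, El Alaoui, Montanari and Sellke \cite{EMS} gave a local algorithm which reaches this value on locally treelike graphs, under an assumption on the Parisi measure. These results concern the existence of one good bisection.

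\medskip
\emph{Bethe lower bounds.}
Random graphs are known to minimise some counts, such as the number of matchings of a given size in a regular bipartite graph (Csikv\'ari \cite{Csi}). Ruozzi \cite{Ruo} proved, by sorting the spins in the fibres of a finite cover, that the Bethe value is a lower bound for ferromagnetic two-state partition functions. For regular graphs this gives $\max_\alpha\frac1n\log Z_G(\beta,\alpha)\ge\max_\alpha\varphi_d(\beta,\alpha)-o(1)$. When $(d-1)\tanh\beta>1$ the function $\varphi_d(\beta,\cdot)$ is not concave, and no choice of external field makes $\alpha=\frac12$ the maximiser. This is the case needed for modularity, and Corollary~\ref{cor.ising} covers it. For the random graph alone, the free energy in Corollary~\ref{cor.ising} was found by Gheissari, Perkins and Yap \cite{GPY}.

\medskip
\emph{Tools.}
Rearranging one coordinate at a time is a classical method in isoperimetry; see \cite{BL}. Nam, Sly and Zhang \cite{NSZ} used stochastic localisation \cite{Eld} to write the Ising model on a regular tree as a function of independent labels. That this can be done up to the Kesten--Stigum threshold was proved in \cite{OAI}. We need a version of that fact which is uniform over trees and respects time, and we prove it as Lemma~\ref{lem.local}. The construction for Theorem~\ref{thm.large} adapts the message passing of \cite{Mon,EMS}, adding fresh noise at each step, and leads to a martingale expression for $F$ like that of Mourrat \cite{Mou}. It relies on Lopatto's theorem \cite{Lop} that the support of the Parisi measure is an interval.

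\subsection{Plan of the paper}

Section~\ref{sec.push} shows how to move a random colouring from the universal cover of a graph to the graph itself while keeping a lower bound on its entropy. In Section~\ref{sec.chain} we apply this to Markov chains and prove Theorem~\ref{thm.core}. Section~\ref{sec.count} deduces the lower bounds in Theorem~\ref{thm.main} and Corollary~\ref{cor.ising}. Section~\ref{sec.random} proves the matching upper bounds and Proposition~\ref{prop.sharp}. Theorem~\ref{thm.large} is proved in Section~\ref{sec.large}, and Section~\ref{sec.concl} says what remains open.

\section{From the universal cover to the graph}\label{sec.push}

We rearrange functions on the universal cover so that all vertices in a fibre receive the same function. Rearrangement can decrease entropy. We therefore use a lower bound for entropy which rearrangement can only increase.

\subsection{Two lemmas}

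\begin{lemma}\label{lem.rearr}
Let $\Omega=\Omega_1\times\dots\times\Omega_N$ be a product of probability spaces. There is a map $f\mapsto\hat f$ from $L^2(\Omega)$ to $L^2((0,1)^N)$ such that
\begin{enumerate}
\item[(a)] $\hat f$ has the same distribution as $f$;
\item[(b)] $\E[\hat f\hat g]\ge\E[fg]$, and hence $\|\hat f-\hat g\|_2\le\|f-g\|_2$;
\item[(c)] if $f$ does not depend on the $i$th coordinate, then neither does $\hat f$;
\item[(d)] if $\phi=(\phi_1,\dots,\phi_N)$, where each $\phi_i:\Omega_i\to\Omega_i$ preserves measure, then $\widehat{f\circ\phi}=\hat f$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $R_i$ replace the coordinate $\omega_i$ by $z\in(0,1)$, taking the quantile function of each section:
\[ R_if(\omega_{-i},z)=\inf\{t:\pr_{\omega_i}(f(\omega_{-i},\omega_i)\le t)\ge z\}. \]
This is measurable, and it respects almost sure equality by Fubini's theorem. Each section keeps its distribution, and the quantile coupling maximises the expected product of two sections (the Hardy--Littlewood inequality). So $R_i$ has properties (a) and (b), and it clearly has property (c) for every coordinate. Also $R_i(f\circ\phi)=(R_if)\circ\phi'$, where $\phi'$ is $\phi$ with $\phi_i$ replaced by the identity. Take $\hat f=R_N\cdots R_1f$.
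\end{proof}

\begin{lemma}\label{lem.ent}
Let $\cG_0\subseteq\dots\subseteq\cG_K$ be $\sigma$-fields. For $1\le j\le K$, let $\xi_j\sim N(0,\delta_j\mathrm{Id}_n)$ be $\cG_j$-measurable and independent of $\cG_{j-1}$, and let $a_j\in[-1,1]^n$ be $\cG_{j-1}$-measurable. Then every random $\tau\in\{\pm1\}^n$ on the same probability space satisfies
\[ H(\tau)\ge\sum_{j=1}^K\E\Big[\tau\cdot\xi_j-\frac{\delta_j}2|\tau-a_j|^2\Big]. \]
\end{lemma}
\begin{proof}
For each fixed $s\in\{\pm1\}^n$, the variable $L_s=\exp\sum_j\big((s-a_j)\cdot\xi_j-\frac{\delta_j}2|s-a_j|^2\big)$ has mean~$1$. If $p$ is the law of $\tau$, then $\E[p(\tau)L_\tau]\le\sum_sp(s)\E L_s=1$. Jensen's inequality gives $\E\log L_\tau\le H(\tau)$, and $\E[a_j\cdot\xi_j]=0$.
\end{proof}

\subsection{Pushing down a scheme}

Let $T$ be a tree. Give each vertex $x$ labels $\omega_{x,1},\dots,\omega_{x,K+1}$, all independent, where the law of $\omega_{x,j}$ depends only on the \emph{time} $j$. A family $(f_x)$ of functions of the labels is \emph{equivariant} if $f_{\phi(x)}(\omega)=f_x(\omega\circ\phi)$ almost surely, for each automorphism $\phi$ of $T$. A \emph{scheme} consists of the following equivariant families, for $1\le j\le K$:
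\begin{itemize}
\item spins $\sigma_x\in\{\pm1\}$;
\item variables $\xi_{x,j}\sim N(0,\delta_j)$, where $\xi_{x,j}$ depends only on $\omega_{x,j}$;
\item variables $a_{x,j}\in[-1,1]$, which depend only on labels with time less than $j$.
\end{itemize}
Put
\begin{equation}\label{eq.h}
h_x=\sum_{j=1}^K\E\Big[\sigma_x\xi_{x,j}-\frac{\delta_j}2(\sigma_x-a_{x,j})^2\Big].
\end{equation}
The scheme is \emph{$(r,\eta)$-local} if each $\sigma_x$ is within $\eta$ in $L^2$ of a function of the labels at distance at most $r$ from $x$.

Let $G$ be a finite connected graph, with universal cover $\pi:T\to G$. The automorphisms $\phi$ of $T$ with $\pi\circ\phi=\pi$ act transitively on each fibre. So $h_x$ depends only on $v=\pi(x)$, and we also call it $h_v$.

\begin{prop}\label{prop.push}
Given a scheme on $T$, there is a random $\tau\in\{\pm1\}^{V(G)}$ such that
\begin{enumerate}
\item[(a)] $\tau_{\pi(x)}$ has the law of $\sigma_x$, and $\E[\tau_{\pi(x)}\tau_{\pi(y)}]\ge\E[\sigma_x\sigma_y]$, for all $x,y$;
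\item[(b)] $H(\tau)\ge\sum_vh_v$;
\item[(c)] $\tau$ is $(r,\eta)$-mixing whenever the scheme is $(r,\eta)$-local.
\end{enumerate}
\end{prop}
\begin{proof}
Apply Lemma~\ref{lem.rearr} with one coordinate for each pair $(v,j)$, namely the whole collection $(\omega_{x,j}:\pi(x)=v)$. An automorphism with $\pi\circ\phi=\pi$ acts on each of these coordinates separately, and preserves its law. So by Lemma~\ref{lem.rearr}(d), if $(f_x)$ is equivariant then $\hat f_x$ depends only on $v=\pi(x)$. We may therefore write $\tau_v$, $\hat\xi_{v,j}$ and $\hat a_{v,j}$ for the rearrangements of $\sigma_x$, $\xi_{x,j}$ and $a_{x,j}$. Part (a) is now immediate.

The variable $\hat\xi_{v,j}$ has law $N(0,\delta_j)$ and depends only on the coordinate $(v,j)$, while $\hat a_{v,j}$ depends only on coordinates with time less than $j$. Thus Lemma~\ref{lem.ent} applies, with $\cG_j$ generated by the coordinates with time at most $j$. By Lemma~\ref{lem.rearr}(b),
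\[ \E[\tau_v\hat\xi_{v,j}]\ge\E[\sigma_x\xi_{x,j}]\qquad\text{and}\qquad\E(\tau_v-\hat a_{v,j})^2\le\E(\sigma_x-a_{x,j})^2, \]
and part (b) follows.

For (c), let $\tau'_v$ be the rearrangement of the conditional expectation of $\sigma_x$ given the labels within distance $r$. Then $|\tau'_v|\le1$ and $\|\tau_v-\tau'_v\|_2\le\eta$, and $\tau'_v$ depends only on coordinates within distance $r$ of $v$. For $A,A'$ as in the definition of mixing, $\tau'_A$ and $\tau'_{A'}$ are independent, and they are within $2\eta$ in $L^2$ of $\tau_A$ and $\tau_{A'}$. Hence $|\cov(\tau_A,\tau_{A'})|\le4\eta$.
\end{proof}

If $G$ is disconnected, we treat its components independently. The last lemma of this section turns entropy into a count. We write $\bar S=V\setminus S$ and $g(S)=\sum_{v\in S}g(v)$.

\begin{lemma}\label{lem.count}
Given $d$ and $\eps>0$, there is $\eta>0$ such that the following holds for each $r$ and all $n\ge n_0(d,\eps,r)$. Let $G$ have $n$ vertices and maximum degree at most $d$, let $g:V\to[0,d]$, and let $\tau$ be $(r,\eta)$-mixing. Then there are at least $e^{H(\tau)-\eps n}$ sets $S$ for which each of $|S|$, $g(S)$, $e(S)$, $e(\bar S)$ is within $\eps n$ of its expected value for the random set $\{v:\tau_v=1\}$.
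\end{lemma}
\begin{proof}
Each of the four quantities is a constant plus a sum of $O_d(n)$ bounded multiples of variables $\tau_v$ and $\tau_u\tau_v$ with $uv\in E$. So its variance is $O_d(\eta n^2)+O_{d,r}(n)$. Let $\mathcal S$ be the family of sets in the statement. By Chebyshev's inequality, for small $\eta$ and large $n$, the random set lies outside $\mathcal S$ with probability at most $\min(\eps,1)/2$. Then $H(\tau)\le\log2+\log|\mathcal S|+\frac12\eps n\log2$.
\end{proof}

\section{Markov chains on trees: proof of Theorem~\ref{thm.core}}\label{sec.chain}

Fix a $d$-admissible $\mu$ with coupling $\beta$, and put $\theta=\tanh\beta$. Let $T$ be a tree with maximum degree at most $d$, regarded as a subtree of the $d$-regular tree $T_d$. Let $(\sigma_x)$ be the Markov chain indexed by $T$ in which each edge has law $\mu$. Let $W_x$ be independent standard Brownian motions, independent of $\sigma$, and put $Y_x(t)=t\sigma_x+W_x(t)$.

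For a subtree $\Lambda\subseteq T$ and $x\in\Lambda$, define
\[ M^\Lambda_x(t)=\E[\sigma_x\mid Y_y(s):y\in\Lambda,\ s\le t],\qquad B^\Lambda_x(t)=Y_x(t)-\int_0^tM^\Lambda_x(s)\,ds. \]
We drop the superscript when $\Lambda=T$. In the filtration generated by these observations, the $B^\Lambda_x$ are continuous martingales with the same covariations as the $W_x$. By L\'evy's characterisation they are independent standard Brownian motions. As finite subtrees $\Lambda$ increase to $T$, martingale convergence gives $M^\Lambda_x(t)\to M_x(t)$ in $L^2$, and hence
\begin{equation}\label{eq.conv}
\sup_{s\le t}|B^\Lambda_x(s)-B_x(s)|\to0\quad\text{in }L^2 .
\end{equation}
The increments of $B$ will be the labels of our scheme.

\subsection{The chain is a nearly local function of $B$}

For finite $\Lambda$, Bayes' formula gives $M^\Lambda_x(t)=\psi_x((Y_y(t))_{y\in\Lambda})$, where $\psi_x(h)=\E[\sigma_xe^{h\cdot\sigma}]/\E[e^{h\cdot\sigma}]$ for $h\in\R^\Lambda$. Let $\Theta$ be the matrix on $T_d$ with entries $\Theta_{xy}=\theta^{\dist(x,y)}$.

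\begin{lemma}\label{lem.theta}
(a) We have $0\le\partial\psi_x/\partial h_y\le\Theta_{xy}$ everywhere.

(b) The $0$-$1$ matrix of pairs at distance $\ell$ has norm at most $(\ell+1)(d-1)^{\ell/2}$ on $\ell^2(T_d)$. Hence $\Theta$ is a bounded operator.
\end{lemma}
\begin{proof}
(a) The derivative is $\cov(\sigma_x,\sigma_y)$ under the law tilted by $e^{h\cdot\sigma}$, which is an Ising model on $\Lambda$ with coupling $\beta$ and some external fields. Along the path from $x$ to $y$ the spins form a Markov chain. Given one spin $s$, the next has mean $\tanh(b+\beta s)$ for some $b$. This is an affine function of $s=\pm1$ with slope $\sinh2\beta/(\cosh2b+\cosh2\beta)\in[0,\theta]$. The covariance is the variance of $\sigma_x$ times the product of the slopes.

(b) Orient $T_d$ so that each vertex has one parent and $d-1$ children. Choose positive weights which fall by a factor $\sqrt{d-1}$ from parent to child. Going up $i$ steps and then down $\ell-i$ steps reaches at most $(d-1)^{\ell-i}$ vertices, and multiplies the weight by $(d-1)^{i-\ell/2}$. Sum over $0\le i\le\ell$ and apply Schur's test. The last claim follows since $\theta\sqrt{d-1}<1$.
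\end{proof}

\begin{lemma}\label{lem.local}
Each $M_x(t)$ is almost surely a function of $(B_y(s):y\in T,\ s\le t)$. There is a sequence $\eta_r\to0$, depending only on $d$ and $\theta$, such that $\sigma_x$ is within $\eta_r$ in $L^2$ of a function of the paths $B_y$ with $\dist(x,y)\le r$.
\end{lemma}
\begin{proof}
Fix $x$, $r$ and $t$, and let $\Lambda$ be a finite subtree containing the ball of radius $r$ about $x$. Write $\|\cdot\|$ for the supremum norm on $[0,t]$. Since $\psi$ is Lipschitz, the equation $y(s)=b(s)+\int_0^s\psi(y(s'))\,ds'$ has a unique solution for each continuous path $b$ in $\R^\Lambda$. Put $\Psi(b)=y_x(t)$, so that $Y_x(t)=\Psi(B^\Lambda)$. By Lemma~\ref{lem.theta}(a) and iteration of the resulting integral inequality,
\begin{equation}\label{eq.lip}
|\Psi(b)-\Psi(b')|\le\sum_{y\in\Lambda}J_{xy}\|b_y-b'_y\|,\qquad\text{where }J=e^{t\Theta}.
\end{equation}
By Lemma~\ref{lem.theta}(b), the rows of $J$ are square summable. So
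\[ \eps_r(t):=\Big(4t\sum_{y\in T_d:\ \dist(x,y)>r}J_{xy}^2\Big)^{1/2}\to0\qquad\text{as }r\to\infty. \]

Let $\Psi_r$ be obtained from $\Psi$ by averaging over independent Brownian paths outside the ball. Two independent Brownian paths satisfy $\E\|b-b'\|^2\le8t$, by Doob's inequality. Hence \eqref{eq.lip} and the Efron--Stein inequality give $\|Y_x(t)-\Psi_r(B^\Lambda)\|_2\le\eps_r(t)$. The function $\Psi_r$ also satisfies \eqref{eq.lip}, with the sum restricted to the ball. So by \eqref{eq.conv}, $\|\Psi_r(B^\Lambda)-\Psi_r(B)\|_2\to0$ as $\Lambda$ increases to $T$. It follows that $Y_x(t)$ is within $\eps_r(t)$ in $L^2$ of a function of $(B_y(s):\dist(x,y)\le r,\ s\le t)$.

Letting $r\to\infty$ shows that $Y$ up to time $t$ is a function of $B$ up to time $t$, which proves the first claim. Since $\|\sigma_x-Y_x(t)/t\|_2=t^{-1/2}$, the second holds with $\eta_r=\inf_{t>0}(t^{-1/2}+\eps_r(t)/t)$.
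\end{proof}

\subsection{The entropy of the scheme}

Now let $T$ be the universal cover of a connected graph $G$ with $n$ vertices and $m$ edges. The mean square error $u_x(t)=\E(\sigma_x-M_x(t))^2=1-\E M_x(t)^2$ is non-increasing in $t$. It depends only on $v=\pi(x)$, and we also call it $u_v(t)$.

\begin{lemma}\label{lem.area}
We have $\ \frac12\sum_v\int_0^\infty u_v(t)\,dt\ge nH(\rho)-mI(\mu)$.
\end{lemma}
\begin{proof}
An \emph{$N$-lift} $L$ of $G$ has vertex set $V\times[N]$, with a perfect matching between the fibres of $u$ and $v$ for each edge $uv$. Choose pair laws $\mu^N\to\mu$, with marginals $\rho^N$, such that $N\mu^N$ has integer entries. Call a lift $L$ together with a colouring $s\in\{\pm1\}^{V\times[N]}$ \emph{good} if each fibre has empirical law $\rho^N$ and each matching has empirical law $\mu^N$. The number of good pairs is
\[ \binom N{N\rho^N_+}^n\Bigg(\frac{\prod_a((N\rho^N_a)!)^2}{\prod_{a,b}(N\mu^N_{ab})!}\Bigg)^m=(N!)^m\,e^{N(nH(\rho)-mI(\mu))+o(N)} . \]
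Let $(L,s)$ be a uniformly random good pair. There are $(N!)^m$ lifts, so
\begin{equation}\label{eq.lift}
H(s\mid L)\ge N(nH(\rho)-mI(\mu))-o(N).
\end{equation}

Suppose that we observe $L$, and $ts_z+W_z(t)$ at each vertex $z$ of $L$. Let $u^N_v(t)$ be the least mean square error in estimating $s_{(v,1)}$. By the identity between mutual information and mean square error \cite{GSV}, and by symmetry within fibres,
\begin{equation}\label{eq.immse}
H(s\mid L)=\frac N2\sum_v\int_0^\infty u^N_v(t)\,dt .
\end{equation}

Expose a ball of fixed radius about $(v,1)$ one edge at a time. From a vertex of colour $a$, the next vertex is new with probability $1-o(1)$, and has colour $b$ with probability $\mu_{ab}/\rho_a+o(1)$. So the coloured ball converges in law to the Markov chain on the corresponding ball $\Lambda$ about a vertex $x\in\pi^{-1}(v)$. Using the estimator $\psi_x$ on this ball gives $\limsup_Nu^N_v(t)\le1-\E M^\Lambda_x(t)^2$. Letting the radius grow, $\limsup_Nu^N_v(t)\le u_v(t)$. Also $u^N_v(t)\le2e^{-t/2}$, as we see by using the sign of the observation at $(v,1)$. The lemma follows from \eqref{eq.lift}, \eqref{eq.immse} and the reverse Fatou lemma.
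\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.core}]
We may assume that $G$ is connected. Fix $\delta>0$ and $K$. For $j\le K$ let $\omega_{x,j}$ be the path of increments of $B_x$ on $[(j-1)\delta,j\delta]$, and let $\omega_{x,K+1}$ be the path of increments on $[K\delta,\infty)$. Put
\[ \xi_{x,j}=B_x(j\delta)-B_x((j-1)\delta),\qquad a_{x,j}=M_x((j-1)\delta). \]
By Lemma~\ref{lem.local}, these variables and the spins $\sigma_x$ are functions of the appropriate labels. They are equivariant, because the joint law of $(\sigma,M,B)$ is invariant under automorphisms of $T$. So we have a scheme, and it is $(r,\eta_r)$-local for every $r$.

Since $\E[\sigma_xB_x(t)]=\int_0^tu_x$, and $u_x$ is non-increasing with values in $[0,1]$,
\[ h_x=\int_0^{K\delta}u_x(t)\,dt-\frac\delta2\sum_{j=1}^Ku_x((j-1)\delta)\ \ge\ \frac12\int_0^{K\delta}u_x(t)\,dt-\frac\delta2 . \]
Apply Proposition~\ref{prop.push}. When two spins both have law $\rho$, the probability that both equal $a$ increases with their correlation. So the resulting $\tau$ has properties (a) and (c). Let $\delta\to0$ and $K\delta\to\infty$ along a sequence on which the law of $\tau$ converges. The limit still has properties (a) and (c), and it has property (b) by Lemma~\ref{lem.area}.
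\end{proof}

\section{Counting in every graph: proof of Theorem~\ref{thm.main}(a)}\label{sec.count}

In this section all $o(n)$ terms are uniform over graphs with maximum degree at most $d$, and over weights $g:V\to[0,d]$. Isolated vertices are allowed. Theorem~\ref{thm.core} and Lemma~\ref{lem.count} give the following.

\begin{lemma}\label{lem.two}
If $\mu$ is $d$-admissible, then there are at least $e^{nH(\rho)-mI(\mu)-o(n)}$ sets $S$ with
\[ |S|=\rho_+n+o(n),\quad g(S)=\rho_+g(V)+o(n),\quad e(S)\ge\mu_{++}m-o(n),\quad e(\bar S)\ge\mu_{--}m-o(n). \]
\end{lemma}

To handle $k$ colours we remove one colour at a time. This works because the bound in Lemma~\ref{lem.two} depends on the graph only through $n$ and $m$. For $w>0$, consider the pair law on $[k]$ given by
\[ \nu_k(a,b)=\frac{1+w\mathbf 1_{a=b}}{k(k+w)} . \]
Its diagonal has mass $p_k=(1+w)/(k+w)$. If $k\ge2$ and $q=p_k-1/k=(1-1/k)\,w/(k+w)$, then
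\begin{equation}\label{eq.w}
I_k(q)=I(\nu_k)=p_k\log(1+w)-\log(1+w/k).
\end{equation}
The condition $q<q_{d,k}$ is equivalent to $w<w_d:=2/(\sqrt{d-1}-1)$.

\begin{lemma}\label{lem.k}
Fix $0<w<w_d$ and $k\ge1$. There are at least $k^ne^{-mI(\nu_k)-o(n)}$ $k$-colourings in which each class has weight $g(V)/k+o(n)$ and at least $p_km-o(n)$ edges are monochromatic.
\end{lemma}
\begin{proof}
We use induction on $k$, the case $k=1$ being trivial. Let $k\ge2$. Obtain $\mu$ from $\nu_k$ by calling colour $k$ plus and all other colours minus. Its coupling satisfies
\[ e^{4\beta}=(1+w)\Big(1+\frac w{k-1}\Big)\le(1+w)^2 . \]
So $0\le\tanh\beta\le w/(2+w)<1/\sqrt{d-1}$, and $\mu$ is $d$-admissible.

Take a set $S$ from Lemma~\ref{lem.two} as the $k$th colour class. The graph $G-S$ has $(1-1/k)n+o(n)$ vertices. Delete edges from it until $\mu_{--}m+o(n)$ remain, and apply the induction hypothesis to the result.

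Under $\nu_k$, a pair conditioned to be minus at both ends has law $\nu_{k-1}$. If just one end is minus, then its colour is uniform on $[k-1]$. So by the chain rule,
\[ p_k=\mu_{++}+\mu_{--}\,p_{k-1},\quad I(\nu_k)=I(\mu)+\mu_{--}I(\nu_{k-1}),\quad \log k=H(\rho)+(1-\tfrac1k)\log(k-1). \]
The first identity shows that our colourings have enough monochromatic edges. The other two show that there are enough of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}(a)]
Let $q<q'<q_{d,k}$. Apply Lemma~\ref{lem.k} with the value of $w$ corresponding to $q'$, and with $g(v)$ the degree of $v$. Since $m\ge n/2$, each colouring obtained has score at least $q'-o(1)$, which exceeds $q$ for large $n$. So $N_k(G,q)\ge k^ne^{-mI_k(q')-o(n)}$. Now let $q'$ decrease to $q$.
\end{proof}

\begin{proof}[Proof of the lower bound in Corollary~\ref{cor.ising}]
Both sides are $d/2$-Lipschitz in $\beta$, so we may assume that $\tanh\beta<1/\sqrt{d-1}$. With $\rho$ fixed, $I(\mu)$ is convex in $\mu_{+-}$, with derivative $-\log(\mu_{++}\mu_{--}/\mu_{+-}^2)$. So the maximiser $\mu$ in the definition of $\varphi_d$ has coupling $\beta$, and is $d$-admissible. Each set $S$ in Lemma~\ref{lem.two} gives a configuration with
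\[ \sum_{uv\in E}\sigma_u\sigma_v=2e(S)+2e(\bar S)-m\ge(1-4\mu_{+-})m-o(n). \]
Changing $o(n)$ spins makes $|S|=\lfloor\alpha n\rfloor$. This alters the sum by $o(n)$, and at most $e^{o(n)}$ sets lead to the same configuration.
\end{proof}

\section{Random graphs: proofs of Theorem~\ref{thm.main}(b) and Proposition~\ref{prop.sharp}}\label{sec.random}

We use the configuration model, in which the $2m$ half-edges are paired uniformly at random. For bounded degrees the result is simple with probability bounded away from $0$ \cite{Jan}, so whp statements pass to $G_{\mathbf d}$.

The \emph{pair law of a colouring} is the law $\mu$ of the colours at the ends of a uniformly random directed edge. Its marginal $\rho$ gives the proportions of volume in the classes, and the modularity score is $q(\mu)=\sum_a\mu_{aa}-\sum_a\rho_a^2$. For a fixed colouring with volume proportions $\rho$, the probability that there are $m_{ab}$ edges between colours $a$ and $b$, for all $a\le b$, is
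\begin{equation}\label{eq.config}
\frac{2^mm!}{(2m)!}\cdot\frac{\prod_a(2m\rho_a)!}{\prod_{a<b}m_{ab}!\,\prod_a2^{m_{aa}}m_{aa}!}=e^{-mI(\mu)+O(\log n)} .
\end{equation}
Only polynomially many pair laws can occur. So in the regular case $\E Z_G(\beta,\alpha)\le e^{n\varphi_d(\beta,\alpha)+o(n)}$, and Markov's inequality completes the proof of Corollary~\ref{cor.ising}.

\subsection{Below the threshold}

Let $\upsilon$ be the uniform law on $[k]$, and let $\sigma$ be a uniformly random colouring. For any $\rho$, Jensen's inequality gives $\E\prod_v(k\rho_{\sigma_v})^{d_v/d}\le1$, where $d_v\le d$ is the degree of $v$. If $\sigma$ has volume proportions $\rho$, then this product equals $e^{(2m/d)D(\rho\|\upsilon)}$. So by \eqref{eq.config}, the expected number of colourings with pair law $\mu$ is at most
\begin{equation}\label{eq.first}
k^ne^{-m\Gamma(\mu)+O(\log n)},\qquad\text{where }\ \Gamma(\mu)=I(\mu)+\tfrac2dD(\rho\|\upsilon).
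\end{equation}
Theorem~\ref{thm.main}(b) now follows from part (a), Markov's inequality and the next lemma.

\begin{lemma}\label{lem.gamma}
Suppose that $2\le k\le2\sqrt d$ and $0<q<q_{d,k}$, or that $k=2$ and $0<q<\frac12$. If $q(\mu)\ge q$ then $\Gamma(\mu)\ge I_k(q)$. For $k=2$, equality implies that $\rho=\upsilon$ and $q(\mu)=q$.
\end{lemma}
\begin{proof}
Let $w$ correspond to $q$, and put $x=\sum_a\rho_a^2-1/k=\|\rho-\upsilon\|_2^2$. The entries of $\rho-\upsilon$ sum to zero, so $x\le\frac12\|\rho-\upsilon\|_1^2\le D(\rho\|\upsilon)$ by Pinsker's inequality. By the variational formula for relative entropy, the concavity of the logarithm, and \eqref{eq.w},
\[ I(\mu)\ \ge\ \log(1+w)\sum_a\mu_{aa}-\log\Big(1+\frac wk+wx\Big)\ \ge\ I_k(q)+(q(\mu)-q)\log(1+w)-\kappa x, \]
where $\kappa=w/(1+w/k)-\log(1+w)$. Write $w=2/(z-1)$ with $z>1$, and $y=1-2/k$. Since $\log\frac{z+1}{z-1}\ge2/z$,
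\[ \kappa\le\frac2{z-y}-\frac2z=\frac{2y}{z(z-y)} . \]
If $k=2$ then $\kappa\le0$, and both claims follow.

Otherwise it suffices to show that $\kappa\le2/d$. We have $z>\sqrt{d-1}$, and the last bound decreases in $z$, so we may take $d=z^2+1$. The required inequality $y(z^2+1)\le z(z-y)$ rearranges to $k\le2z+2/(z+1)$. This holds because $k\le2\sqrt{z^2+1}\le2z+1/z$.
\end{proof}

\subsection{Above the threshold}

Above $q_{d,2}$, the first moment is dominated by colourings whose correlations are too strong for the spectrum of a random regular graph.

\begin{proof}[Proof of Proposition~\ref{prop.sharp}]
Put $\theta=2q>1/\sqrt{d-1}$, and let $\mu^*$ be the pair law on $\pm1$ with uniform marginal and correlation $\theta$. Let $C_\ell=(\ell+1)(d-1)^{\ell/2}$ and $D_\ell=d(d-1)^{\ell-1}$. Fix $\ell$ with $D_\ell\theta^\ell>C_\ell+3$. Let $X(\sigma)$ be the sum, over all non-backtracking walks of length $\ell$, of the product of the spins at the two ends.

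In a $d$-regular graph with adjacency matrix $A$ we have $X(\sigma)=\sigma^\top P_\ell(A)\sigma$, for a polynomial $P_\ell$ with $P_\ell(d)=D_\ell$. The spectrum of $T_d$ is $[-2\sqrt{d-1},2\sqrt{d-1}]$, so $|P_\ell|\le C_\ell$ on this interval by Lemma~\ref{lem.theta}(b). By Friedman's theorem \cite{Fri}, whp all the non-trivial eigenvalues of $G_{n,d}$ are within $o(1)$ of the interval. So whp every $\sigma$ satisfies
\[ X(\sigma)/n\le D_\ell(\rho_+-\rho_-)^2+C_\ell+o(1). \]
Let $\mathcal U$ be a small open neighbourhood of $\mu^*$. Then whp every colouring of $G_{n,d}$ with pair law in $\mathcal U$ has $X\le(C_\ell+1)n$.

Now fix $\sigma$, and condition the configuration model on $\sigma$ having a given pair law $\mu\in\mathcal U$. Up to $o(1)$ in total variation, the spins along a non-backtracking walk of length $\ell$ form the Markov chain with pair law $\mu$. So $\E X\ge(C_\ell+2)n$ if $\mathcal U$ is small and $n$ is large. The conditioned pairing can be generated from uniformly random orderings of the plus half-edges and of the minus half-edges, and a transposition changes $X$ by $O(1)$. By the bounded differences inequality for permutations \cite{McD}, $\pr(X\le(C_\ell+1)n)\le e^{-\Omega(n)}$, uniformly in $\mu\in\mathcal U$.

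By Lemma~\ref{lem.gamma} and compactness, $\Gamma-I_2(q)$ is non-negative on $\{\mu:q(\mu)\ge q\}$, and is bounded away from $0$ on the part of this set outside $\mathcal U$. Consider the colourings with score at least $q$ for which $\mu\notin\mathcal U$ or $X\le(C_\ell+1)n$. By \eqref{eq.first}, their expected number is at most $2^ne^{-mI_2(q)-\Omega(n)}$. Whp $G_{n,d}$ has no other colourings with score at least $q$, so Markov's inequality completes the proof.
\end{proof}

\section{All scores for large degree: proof of Theorem~\ref{thm.large}}\label{sec.large}

\subsection{The Parisi martingale}

Fix $\beta>0$, and let $\zeta$ be the Parisi measure, a probability measure on $[0,1]$. Its support is an interval $[0,t_\beta]$. For $\beta\le1$ this holds with $t_\beta=0$ \cite{ALR}, and for $\beta>1$ it is Lopatto's theorem \cite{Lop}.

Put $s_0=\beta^2t_\beta$ and $\gamma(s)=\zeta([0,s/\beta^2])$. Let $\Phi$ be the solution on $[0,\infty)\times\R$ of
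\[ \partial_s\Phi+\tfrac12(\Phi_{zz}+\gamma\Phi_z^2)=0,\qquad\Phi(s,z)=\log(2\cosh z)+\tfrac12(\beta^2-s)\ \text{ for }s\ge s_0 . \]
Then $\Phi$ is even and convex in $z$, its $z$-derivatives are bounded and continuous, and $|\Phi_z|\le1$ \cite{AC}. Let $W$ be a standard Brownian motion, let $dX_s=\gamma(s)\Phi_z(s,X_s)\,ds+dW_s$ with $X_0=0$, and put
\[ M_s=\Phi_z(s,X_s),\qquad U_s=\Phi_{zz}(s,X_s),\qquad Q(s)=\E M_s^2,\qquad\chi(s)=\E U_s . \]
It\^o's formula gives $dM_s=U_s\,dW_s$, $\ Q'(s)=\E U_s^2$ and $\chi'=-\gamma Q'$. For $s\ge s_0$ we have $\chi=1-Q$.

We use three further published facts. For $t$ in the support of $\zeta$ we have $Q(\beta^2t)=t$ \cite[Theorem 5]{AC}, so $Q(s)=s/\beta^2$ for $s\le s_0$. The Parisi formula \cite{Tal} and its differentiability \cite{Pan} give
\begin{equation}\label{eq.parisi}
F(\beta)=\Phi(0,0)-\frac1{2\beta^2}\int_0^{\beta^2}s\gamma(s)\,ds,\qquad F'(\beta)=\frac\beta2\Big(1-\int t^2\,\zeta(dt)\Big).
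\end{equation}

\begin{lemma}\label{lem.parisi}
We have $\beta^2Q'(s)\le1$ for all $s$, and
\[ \beta\int_0^\infty\chi Q'\,ds=F'(\beta),\qquad\int_0^\infty(1-\beta^2Q')\big(\chi-\tfrac12(1-Q)\big)\,ds=F(\beta)-\beta F'(\beta). \]
\end{lemma}
\begin{proof}
If $s_0>0$ then $\beta^2Q'=1$ on $[0,s_0]$. If $s_0=0$ then $\beta\le1$ and $Q'(0)=1$. Now let $s\ge s_0$. By Girsanov's theorem and the equation for $\Phi$, the law of $X$ on $[0,s]$ has density
\[ \exp\int_0^s\gamma(r)\,d\Phi(r,W_r)=e^{\Phi(s,W_s)}R,\qquad R=\exp\Big(-\int\Phi(\beta^2t,W_{\beta^2t})\,\zeta(dt)\Big), \]
with respect to Wiener measure. Here $R$ is an even log-concave function of the path on $[0,s_0]$. Since $U_s=\sech^2X_s$,
\[ Q'(s)=2e^{(\beta^2-s)/2}\,\E[R\sech^3W_s],\qquad1-Q(s)=2e^{(\beta^2-s)/2}\,\E[R\sech W_s]. \]
By Pr\'ekopa's theorem, $y\mapsto\E[R\sech^3(W_{s_0}+y)]$ is log-concave. It is also even, so it is largest at $0$. Hence $Q'(s)\le Q'(s_0)\le\beta^{-2}$. We also see that $1-Q$ decays exponentially.

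Integrating by parts, and using $\gamma(s)=\zeta([0,Q(s)])$,
\[ \int_0^\infty\chi Q'\,ds=\int_0^\infty\gamma QQ'\,ds=\int_0^1t\,\zeta([0,t])\,dt=F'(\beta)/\beta . \]

By It\^o's formula, $\E\Phi(L,X_L)=\Phi(0,0)+\frac12\int_0^L\gamma Q$ and $\E[M_LX_L]=\int_0^L(\chi+\gamma Q)$. The function $\log(2\cosh z)-z\tanh z$ is bounded and vanishes at infinity, and $Q(L)\to1$. So the difference of these two expectations is $\frac12(\beta^2-L)+o(1)$ as $L\to\infty$. This gives
\[ \Phi(0,0)=\int_0^\infty\big(\chi-\tfrac12(1-Q)\big)\,ds-\frac12\int_0^{\beta^2}(1-\gamma)Q\,ds+\frac{\beta^2}2 . \]
Wherever $\gamma<1$ we have $Q=s/\beta^2$. So \eqref{eq.parisi} yields $F(\beta)=\int_0^\infty(\chi-\frac12(1-Q))\,ds+\beta^2/4$. The last identity in the lemma follows, since $\int_0^\infty(1-Q)Q'\,ds=\frac12$.
\end{proof}

\subsection{The lower bound}

We run a copy of $M$ at each vertex of $T_d$. A proportion $\beta^2Q'$ of its driving noise comes from the previous increments at the neighbours, and this produces correlation along edges. The rest is fresh noise, and this produces entropy.

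\begin{lemma}\label{lem.scheme}
Given $\beta,\eps>0$, there is $K$ such that for all sufficiently large $d$ there is a $(K,0)$-local scheme on $T_d$ with $\E\sigma_x=0$ and, for adjacent $x$ and $y$,
\[ \tfrac12\sqrt d\;\E[\sigma_x\sigma_y]\ge F'(\beta)-\eps,\qquad h_x\ge F(\beta)-\beta F'(\beta)-\eps . \]
\end{lemma}
\begin{proof}
Fix $L>0$, let $K$ be a power of $2$, and put $\delta=L/K$. We shall let $d\to\infty$, then $K\to\infty$, and then $L\to\infty$.

\smallskip
\emph{Discretising the martingale.}
Let $g_j=(W_{j\delta}-W_{(j-1)\delta})/\sqrt\delta$ and $g=(g_1,\dots,g_K)$. Put
\[ u_j(g)=\E[U_{(j-1)\delta}\mid g],\qquad a_j(g)=\E[M_{(j-1)\delta}\mid g]. \]
These are bounded functions of $g_1,\dots,g_{j-1}$, and $u_j$ is even. They are continuous, because $X$ is a continuous function of the path $W$. Choose an odd function $f:\R^K\to[-1,1]$, with bounded first and second derivatives, which is within $\delta$ of $\E[M_L\mid g]$ in $L^2$. Let $\tilde f=\sqrt\delta\sum_ju_jg_j$. As $K\to\infty$, martingale convergence and It\^o's isometry give, for $0<s\le L$,
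\begin{equation}\label{eq.K}
u_{\lceil s/\delta\rceil}\to U_s,\qquad a_{\lceil s/\delta\rceil}\to M_s,\qquad f\to M_L,\qquad\tilde f\to M_L\qquad\text{in }L^2 .
\end{equation}
Put $V_1=0$ and $V_j(g)=\beta u_{j-1}(g)\,g_{j-1}$ for $j\ge2$. The $V_j$ are odd and mutually orthogonal. By Lemma~\ref{lem.parisi} and Jensen's inequality, $\kappa_j:=1-\E V_j^2\ge0$.

\smallskip
\emph{The scheme.}
Let $\omega_{x,j}$ be standard normal for $j\le K$, and let $\omega_{x,K+1}$ be uniform on $[-1,1]$. For adjacent $x,y$ define $g^{x\to y}\in\R^K$, recursively in $j$, by
\[ g^{x\to y}_j=\sqrt{\kappa_j}\,\omega_{x,j}+\frac1{\sqrt d}\sum_{z\sim x,\ z\ne y}V_j(g^{z\to x}). \]
Define $g^x$ in the same way, but summing over all neighbours of $x$. Put
\[ \sigma_x={\rm sign}(f(g^x)-\omega_{x,K+1}),\qquad\xi_{x,j}=\sqrt{\delta\kappa_j}\,\omega_{x,j},\qquad a_{x,j}=a_j(g^x). \]
This is a $(K,0)$-local scheme with $\delta_j=\delta\kappa_j$.

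The vectors $g^{x\to y}$ and $g^x$ are odd functions of the labels. So $\E\sigma_x=0$, and the terms in the sum above have mean zero. They are also independent. By induction on $j$, the fourth moments of $g^{x\to y}_j$ are bounded uniformly in $d$. Suppose that the first $j-1$ coordinates of $g^{x\to y}$ tend in law to a standard normal vector as $d\to\infty$. Then the covariance matrix of $(V_1,\dots,V_j)(g^{z\to x})$ tends to the diagonal matrix with entries $1-\kappa_i$. By Lyapunov's central limit theorem, the first $j$ coordinates also tend to a standard normal vector. Thus $g^{x\to y}$ and $g^x$ tend in law to $g$. Jointly with $(\omega_{x,j})_{j\le K}$, the limit consists of $K$ independent Gaussian pairs with correlations $\sqrt{\kappa_j}$.

\smallskip
\emph{Correlation.}
We have $g^x=g^{x\to y}+V(g^{y\to x})/\sqrt d$, and similarly for $g^y$. The vectors $g^{x\to y}$ and $g^{y\to x}$ are independent, and $\E f(g^{x\to y})=0$. Expand $f(g^x)$ and $f(g^y)$ to first order, with error $O(|V|^2/d)$. As $d\to\infty$ we get
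\[ \tfrac12\sqrt d\;\E[\sigma_x\sigma_y]=\tfrac12\sqrt d\;\E[f(g^x)f(g^y)]\to\sum_j\E[\partial_jf]\,\E[fV_j]=\sum_j\E[fg_j]\,\E[fV_j]. \]
Both $(g_j)$ and $(V_j)$ are orthogonal systems with norms at most $1$. By Bessel's inequality and \eqref{eq.K}, replacing $f$ by $\tilde f$ changes the last sum by $o(1)$ as $K\to\infty$. The sum then becomes
\[ \beta\delta\sum_{j\ge2}\E[u_j]\,\E[u_{j-1}^2]\ \to\ \beta\int_0^L\chi Q'\,ds . \]

\smallskip
\emph{Entropy.}
As $d\to\infty$, the quantity \eqref{eq.h} satisfies
\[ h_x\to\sum_j\kappa_j\Big(\sqrt\delta\;\E[fg_j]-\frac\delta2\,\E[1-2fa_j+a_j^2]\Big). \]
Replacing $\E[fg_j]$ by $\E[\tilde fg_j]=\sqrt\delta\,\E u_j$ changes this by at most $\sqrt L\,\|f-\tilde f\|_2$. By \eqref{eq.K} and bounded convergence, the limit as $K\to\infty$ is $\int_0^L(1-\beta^2Q')(\chi-\frac12(1-Q))\,ds$. Now let $L\to\infty$ and use Lemma~\ref{lem.parisi}.
\end{proof}

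\begin{proof}[Proof of Theorem~\ref{thm.large}(a)]
The function $F$ is convex and differentiable, and $F'$ rises continuously from $0$ towards $P_*$. The concave function $\Sigma$ is continuous on $(0,P_*)$. So we can choose $\beta$ with
\[ F'(\beta)>c\qquad\text{and}\qquad F(\beta)-\beta F'(\beta)=\Sigma(F'(\beta))>\Sigma(c)-\eps/2 . \]
For large $d$, Lemma~\ref{lem.scheme} gives a scheme with $\frac12\E[\sigma_x\sigma_y]>c/\sqrt d$ and $h_x>\Sigma(c)-\eps/2$. Every component of $G$ has universal cover $T_d$. So Proposition~\ref{prop.push} and Lemma~\ref{lem.count} give at least $e^{nh_x-o(n)}$ sets $S$ with $|S|=n/2+o(n)$ and $e(S)+e(\bar S)\ge\frac12(1+\E[\sigma_x\sigma_y])m-o(n)$. For large $n$, each of these bipartitions has score at least $c/\sqrt d$.
\end{proof}

\subsection{The upper bound}

As in \cite{DMS}, we compare the regular graph with an Erd\H os--R\'enyi graph of slightly smaller degree. For a multigraph $G$ on $n$ vertices and a real number $b$, put
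\[ \cE_{G,b}(\sigma)=\sum_{uv\in E(G)}\sigma_u\sigma_v-\frac b{2n}\Big(\sum_v\sigma_v\Big)^2,\qquad\cF(G,b,\beta)=\log\sum_{\sigma\in\{\pm1\}^n}e^{\beta\cE_{G,b}(\sigma)/\sqrt d}. \]
If $G$ is $d$-regular then $q_\sigma(G)=\cE_{G,d}(\sigma)/(dn)$. So for every $\beta\ge0$,
\begin{equation}\label{eq.cher}
\log N_2(G,c/\sqrt d)\le\cF(G,d,\beta)-\beta cn .
\end{equation}
Below, $o_d(1)$ denotes a quantity which tends to $0$ when $n\to\infty$ and then $d\to\infty$.

\begin{proof}[Proof of Theorem~\ref{thm.large}(b)]
Fix $\beta$ with $F(\beta)-\beta c=\Sigma(c)$, and let $b=d-d^{2/3}$. Let $P$ be the multigraph with independent Poisson multiplicities, of mean $b/n$ for each pair of vertices and $b/2n$ for each loop. Up to a centred term not depending on $\sigma$, we have $\cE_{P,b}/\sqrt d=\sum_{u<v}J_{uv}\sigma_u\sigma_v$. Here the $J_{uv}$ are independent and centred, with variance $b/(dn)$ and $\E|J_{uv}|^3=O(1/(n\sqrt d))$. The third derivative of $\cF$ in each $J_{uv}$ is $O(\beta^3)$. Replacing the $J_{uv}$ by normal variables one at a time gives
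\begin{equation}\label{eq.P}
\tfrac1n\,\E\cF(P,b,\beta)=F(\beta)+o_d(1).
\end{equation}

To \emph{thin} a pairing to a subset of its half-edges, keep the pairs inside the subset, and pair its other members uniformly at random, leaving one over if necessary. By symmetry, thinning a uniform pairing gives a uniform pairing of the subset.

Given its degrees $D_v$, the multigraph $P$ is a configuration model. Thin it to the degrees $D'_v=\min(D_v,d)$, and call the result $P'$. At most $2\sum_v(D_v-D'_v)$ edges change, and $b':=\E D'_v=b-o_d(1)$. So \eqref{eq.P} also holds for $\cF(P',b',\beta)$.

We can also generate $P'$ from a $d$-regular configuration model $G$, independent of $(D'_v)$, by thinning to $D'_v$ uniformly chosen half-edges at each vertex $v$. A given half-edge is retained with probability $\alpha_1=b'/d$. Two given half-edges at distinct vertices are both retained with some probability $\alpha_2\ge2\alpha_1-1=1-o_d(1)$. Let $Z_v$ be the number of retained half-edges at $v$ whose partner is not retained.

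Suppose that $G$ has no loops. Then $\E[Z_v\mid G]=d(\alpha_1-\alpha_2)$. Given the $Z_v$, the expected sum of $\sigma_u\sigma_v$ over the new edges is $(\sum_vZ_v\sigma_v)^2/(2\sum_vZ_v)+O(1)$. The main term is convex in $(Z_v)$, so for every $\sigma$,
\[ \E[\cE_{P',b'}(\sigma)\mid G]\ \ge\ \alpha_2\sum_{uv\in E(G)}\sigma_u\sigma_v+\frac{d(\alpha_1-\alpha_2)-b'}{2n}\Big(\sum_v\sigma_v\Big)^2-O(1)\ =\ \alpha_2\,\cE_{G,d}(\sigma)-O(1). \]
Each loop of $G$ changes this bound by $O(1)$, and the expected number of loops is bounded as $n\to\infty$. The logarithm of a sum of exponentials is convex and increasing in the exponents. So Jensen's inequality gives
\[ \tfrac1n\,\E\cF(G,d,\alpha_2\beta)\le F(\beta)+o_d(1). \]
A switching changes $\cF(G,d,\alpha_2\beta)$ by $O(1)$, so whp it is within $o(n)$ of its mean \cite{McD}. Applying \eqref{eq.cher} with $\alpha_2\beta$ in place of $\beta$ completes the proof.
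\end{proof}

\section{Concluding remarks}\label{sec.concl}

We have shown that random graphs minimise the number of modular partitions, to exponential order. This holds for each fixed degree up to the score $q_{d,k}$, and for two parts it holds at every score in the limit of large degree. These results do not settle the question in \cite{MS} for $q^*$ itself, which concerns the largest score, with any number of parts, at a fixed degree. Two gaps remain.

\medskip
\emph{Fixed degree above the threshold.}
Proposition~\ref{prop.push} applies to any scheme on $T_d$. So the following conjecture would follow if nearly local schemes attain the exponent of $G_{n,d}$ at every score, as they do below $q_{d,2}$ and as $d\to\infty$.

\begin{conj}
Let $d\ge3$, $q>0$ and $\eps>0$. Whp every $d$-regular graph $G$ on $n$ vertices satisfies $N_2(G,q-\eps)\ge e^{-\eps n}N_2(G_{n,d},q)$.
\end{conj}

\emph{More than two parts.}
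Lemma~\ref{lem.rearr} uses the order on the real line, which is why we removed the colours one at a time. For $k\ge3$ there is no reason to think that $q_{d,k}$ is best possible. Does Theorem~\ref{thm.main}(a) hold for three colours up to the Kesten--Stigum value $2/(3\sqrt{d-1})$?

\begin{thebibliography}{99}

\bibitem{ALR} M. Aizenman, J. L. Lebowitz and D. Ruelle. Some rigorous results on the Sherrington--Kirkpatrick spin glass model. \emph{Comm. Math. Phys.} 112:3--20, 1987.

\bibitem{Alon} N. Alon. On the edge-expansion of graphs. \emph{Combin. Probab. Comput.} 6:145--152, 1997.

\bibitem{AC} A. Auffinger and W.-K. Chen. On properties of Parisi measures. \emph{Probab. Theory Related Fields} 161:817--850, 2015.

\bibitem{BL} B. Bollob\'as and I. Leader. Compressions and isoperimetric inequalities. \emph{J. Combin. Theory Ser. A} 56:47--62, 1991.

\bibitem{Csi} P. Csikv\'ari. Lower matching conjecture, and a new proof of Schrijver's and Gurvits's theorems. \emph{J. Eur. Math. Soc.} 19:1811--1844, 2017.

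\bibitem{DMS} A. Dembo, A. Montanari and S. Sen. Extremal cuts of sparse random graphs. \emph{Ann. Probab.} 45:1190--1217, 2017.

\bibitem{EW} B. Ehrhardt and P. J. Wolfe. Network modularity in the presence of covariates. \emph{SIAM Review} 61:261--276, 2019.

\bibitem{EMS} A. El Alaoui, A. Montanari and M. Sellke. Local algorithms for maximum cut and minimum bisection on locally treelike regular graphs of large degree. arXiv:2111.06813, 2021.

\bibitem{Eld} R. Eldan. Thin shell implies spectral gap up to polylog via a stochastic localization scheme. \emph{Geom. Funct. Anal.} 23:532--569, 2013.

\bibitem{Fri} J. Friedman. A proof of Alon's second eigenvalue conjecture and related problems. \emph{Mem. Amer. Math. Soc.} 195(910), 2008.

\bibitem{Gas} S. Gaspers. Path decompositions of sparse graphs via Gaussian sweeps and faster exponential algorithms. arXiv:2611.05146, 2026.

\bibitem{GPY} R. Gheissari, W. Perkins and C. Yap. Fixed-magnetization Ising on random graphs up to reconstruction. arXiv:2511.16620, 2025.

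\bibitem{GSV} D. Guo, S. Shamai and S. Verd\'u. Mutual information and minimum mean-square error in Gaussian channels. \emph{IEEE Trans. Inform. Theory} 51:1261--1282, 2005.

\bibitem{Jan} S. Janson. The probability that a random multigraph is simple. \emph{Combin. Probab. Comput.} 18:205--225, 2009.

\bibitem{Lop} P. Lopatto. Full replica symmetry breaking in the Sherrington--Kirkpatrick model. arXiv:2607.11756, 2026.

\bibitem{Lyons} R. Lyons. Factors of IID on trees. \emph{Combin. Probab. Comput.} 26:285--300, 2017.

\bibitem{McD} C. McDiarmid. On the method of bounded differences. In \emph{Surveys in Combinatorics}, pages 148--188. Cambridge University Press, 1989.

\bibitem{MS} C. McDiarmid and F. Skerman. Modularity of Erd\H os--R\'enyi random graphs. \emph{Random Structures Algorithms} 57:211--243, 2020.

\bibitem{MP} B. Monien and R. Preis. Upper bounds on the bisection width of 3- and 4-regular graphs. \emph{J. Discrete Algorithms} 4:475--498, 2006.

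\bibitem{Mon} A. Montanari. Optimization of the Sherrington--Kirkpatrick Hamiltonian. In \emph{Proc. 60th IEEE FOCS}, 2019.

\bibitem{Mou} J.-C. Mourrat. Un-inverting the Parisi formula. arXiv:2308.10715, 2023.

\bibitem{NSZ} D. Nam, A. Sly and L. Zhang. Ising model on trees and factors of IID. \emph{Comm. Math. Phys.} 389:1009--1046, 2022.

\bibitem{NG} M. E. J. Newman and M. Girvan. Finding and evaluating community structure in networks. \emph{Phys. Rev. E} 69:026113, 2004.

\bibitem{OAI} OpenAI. The sharp factor-of-IID threshold for the free Ising model on regular trees. Preprint, github.com/openai/math, 2026.

\bibitem{Pan} D. Panchenko. On differentiability of the Parisi formula. \emph{Electron. Commun. Probab.} 13:241--247, 2008.

\bibitem{Ruo} N. Ruozzi. The Bethe partition function of log-supermodular graphical models. In \emph{Advances in Neural Information Processing Systems 25}, 2012.

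\bibitem{Tal} M. Talagrand. The Parisi formula. \emph{Ann. of Math.} 163:221--263, 2006.

\end{thebibliography}
\end{document}
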